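\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\underline{\textit{#1}}\enspace\ignorespaces}
\newcommand{\para}[1]{\paragraph{\underline{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle v\rangle}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
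\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\widetilde x}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Blow-up for the Landau equation near a Maxwellian]{Finite-Time Blow-up of the Landau--Coulomb Equation near a Maxwellian in a Bounded Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q20, 35B44, 35K65, 82C40}
\keywords{Landau equation, Coulomb interaction, specular reflection, blow-up, instability}

\begin{document}

\begin{abstract}
We construct a bounded domain in $\R^3$, with boundary smooth outside a line segment, in which the Landau--Coulomb equation with specular reflection blows up in finite time from arbitrarily small smooth perturbations of a Maxwellian. Every solution starting from such a perturbation of size $\eps$ becomes unbounded at a time comparable to $\ln\frac1\eps$. There is no forcing and no vacuum, and mass and energy are conserved. In a second domain, smooth except at one point, blow-up occurs for an open set of smooth compactly supported perturbations. The proof uses thin reflecting cones to compare the solution with subsolutions of a semilinear equation.
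\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a bounded domain with regular boundary, small perturbations of a Maxwellian generate global solutions of the Landau equation. This is known for specular reflection \cite{GHJO,CM}, and for in-flow and diffuse reflection \cite{CM,KS,OW}. For Coulomb interactions, the main open question is whether solutions stay bounded in general. We show that boundedness can fail in a closed container, even for data arbitrarily close to equilibrium, once the wall is allowed to be irregular along a single segment.

\subsection{Problem Formulation}

The density $F(t,x,v)\geq0$, with $x\in\Om\subset\R^3$ and $v\in\R^3$, solves
\begin{align}
YF=Q(F,F),\qquad Y:=\partial_t+v\cdot\nabla_x,\qquad F(0)=F_0. \label{eq:landau}
\end{align}
The Coulomb kernels are
\begin{align*}
a(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big),\qquad b(z)=\divv a(z)=-\frac{2z}{|z|^3},\qquad \divv b=-8\pi\delta_0.
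\end{align*}
With the velocity convolutions $a_G:=a*G$ and $b_G:=b*G$, the collision operator is
\begin{align}
Q(G,H)=\divv_v(a_G\nabla_vH-b_GH)=a_G:D_v^2H+8\pi GH. \label{eq:Q}
\end{align}
At the smooth points of $\partial\Om$, with outward normal $n$, we impose specular reflection:
\begin{align}
F(t,x,v)=F(t,x,R_xv),\qquad R_xv:=v-2\big(n(x)\cdot v\big)n(x). \label{eq:specular}
\end{align}
The Maxwellian $\mu(v):=(2\pi)^{-3/2}e^{-|v|^2/2}$ is a stationary solution in every domain.

\subsection{Notation}

We write $\la:=(1+|v|^2)^{1/2}$, $\|G\|_*:=\|\la^6G\|_{L^\infty}$, $e_3:=(0,0,1)$ and $\Hs:=\{x_3<0\}$. The angle between two vectors is $\angle(v,w)$. A radial function of $v$ is also regarded as a function of the speed $s=|v|$. Constants $C,c>0$, and those implicit in $\lesssim$, are absolute unless a dependence is stated.

\subsection{Solution Class and Kinetic Traces}

A \emph{regular pair} $(U,\Gamma)$ consists of a bounded open set $U\subset\R^3$ and a relatively open set $\Gamma\subset\partial U$, such that near each point of $\Gamma$ the set $U$ is one side of a $C^\infty$ surface. A \emph{domain with singular set $Z$} is a bounded connected open set $\Om$ such that $(\Om,\partial\Om\setminus Z)$ is a regular pair. Here $Z\subset\partial\Om$ is empty, a point, or a closed line segment.

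We use the trace theorem \cite[Theorem~2.8]{CM}, which is based on \cite{Mi}; see also \cite[Section~3]{OW}. It is local near the boundary, and takes the following form for a regular pair. Suppose that $u,\nabla_vu\in L^2$ and $Yu\in L^2_{t,x}H_v^{-1}$ on compact subsets of $[0,T]\times(U\cup\Gamma)\times\R^3$. Then $u\in C([0,T];L^1_{\rm loc}(U\times\R^3))$, and $u$ has a unique trace $u|_\Gamma$, with $(n\cdot v)u|_\Gamma\in L^2_{\rm loc}$, such that
\begin{align}
\Big[\int\beta(u)\varphi\Big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\int_{\Gamma\times\R^3}\beta(u|_\Gamma)\,\varphi\,(n\cdot v)=\int_{t_0}^{t_1}\!\!\int\beta(u)Y\varphi+\int_{t_0}^{t_1}\langle Yu,\beta'(u)\varphi\rangle. \label{eq:green}
\end{align}
This holds for $\varphi\in C_c^\infty([0,T]\times(U\cup\Gamma)\times\R^3)$ and $\beta\in C^2(\R)$ with $\beta',\beta''$ bounded. Unmarked integrals are over $U\times\R^3$. Taking $\beta$ to vanish exactly on an interval shows that constant bounds on $u$ pass to its trace.

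\begin{definition}[Weak solution]\label{def:weak}
A weak solution in $(U,\Gamma)$ on $[0,T]$ is a function $F\geq0$ such that
\begin{enumerate}
\item $\la^6F$ is bounded, and $\nabla_vF\in L^2$ on compact subsets of $[0,T]\times(U\cup\Gamma)\times\R^3$;
\item $YF=Q(F,F)$ in distributions, and $F|_\Gamma$ satisfies \eqref{eq:specular} almost everywhere.
\end{enumerate}
A weak solution in $\Om$ is one in $(\Om,\partial\Om\setminus Z)$. A \emph{maximal solution} is a function on $[0,T_*)$ that is a weak solution on each $[0,T]$, $T<T_*$, and has no such extension to a longer interval.
\end{definition}

\subsection{Main Results}

Fix a bounded connected $C^\infty$ domain $\Om_0\subset\Hs$ that coincides with $\Hs$ inside the unit ball. Our domains are obtained by attaching thin appendages to the flat part of $\partial\Om_0$.

\para{Small perturbations} The domain in the first theorem does not depend on the perturbation or on its size.

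\begin{theorem}\label{thm:small}
There is a domain $\Om\supset\Om_0$ with singular set $Z=\{\sigma e_3:0\leq\sigma\leq1\}$ with the following property. Let $\phi\in C^\infty(\R^3)$ satisfy $\partial_3\phi<0$ on $Z$. There are $\eps_*>0$ and $C_*\geq1$, depending on $\phi$, such that for $0<\eps\leq\eps_*$ and
\begin{align}
F_0(x,v)=\big(1+\eps\phi(x)\big)\mu(v), \label{eq:small-data}
\end{align}
the following holds.
\begin{enumerate}
\item \textbf{Existence.} A maximal solution exists. Every maximal solution conserves mass and energy, is continuous in the interior, and is bounded below by a positive multiple of $\mu$ on each $[0,T]$, $T<T_*$.
\item \textbf{Lifespan.} Every maximal solution satisfies
\begin{align}
C_*^{-1}\ln\frac1\eps\leq T_*\leq C_*\ln\frac1\eps. \label{eq:lifespan}
\end{align}
\item \textbf{Blow-up.} Every maximal solution satisfies
\begin{align}
\|F(t)\|_{L^\infty(\Om\times\R^3)}\geq\frac1{8\pi(T_*-t)},\qquad0\leq t<T_*. \label{eq:rate}
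\end{align}
\end{enumerate}
\end{theorem}

One may take $\phi(x)=c-x_3$, with $c$ chosen so that $F_0$ has the mass and energy of $\mu$. The construction also has a consequence for smooth domains.

\begin{corollary}\label{cor:smooth}
The domain $\Om$ is the union of an increasing sequence of $C^\infty$ domains $\Om_k$ with the following property. Let $F_0$ be as in Theorem~\ref{thm:small}, and let $M>0$. For all large $k$, no weak solution in $\Om_k$ with datum $F_0$ satisfies $F\leq M$ on $[0,C_*\ln\frac1\eps]$.
\end{corollary}

Thus in smooth domains no a priori $L^\infty$ bound can depend only on the datum, the time, and the volume and diameter of the domain. In particular, the smallness thresholds of the specular theory cannot be uniform in the domain.

\para{One singular point} The data \eqref{eq:small-data} satisfy \eqref{eq:specular}, but not the higher compatibility conditions. The data in the second theorem equal $\mu$ near the boundary.

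\begin{theorem}\label{thm:point}
There are a domain $\Om\supset\Om_0$ with singular set $\{0\}$, and constants $c_0\in(0,1]$ and $N_0$, with the following property. Let $N\geq N_0$ and $t_0:=c_0/N$. Suppose that $F_0>0$, $F_0-\mu\in C_c^\infty(\Om\times\R^3)$, and
\begin{align}
\|F_0\|_*\leq100N,\qquad F_0\geq N\quad\text{on }\Big\{|x+t_0e_3|\leq\frac{t_0}2,\ |v-e_3|\leq\frac12\Big\}. \label{eq:bump}
\end{align}
Then conclusions \textup{(i)} and \textup{(iii)} of Theorem~\ref{thm:small} hold, and every maximal solution has $T_*\leq9/N$.
\end{theorem}

A bump of height $2N$ satisfies \eqref{eq:bump} with strict inequalities. The blow-up is therefore stable under small $C_c^\infty$ perturbations of such data. These bumps have $L^p$ norm $O(N^{1-3/p})$, which tends to zero for $p<3$.

\subsection{Background and Related Results}

\para{Landau equations in bounded domains} Guo \cite{Guo} proved stability of Maxwellians on the torus. Guo--Hwang--Jang--Ouyang \cite{GHJO} treated specular reflection in smooth domains. Carrapatoso--Mischler \cite{CM} obtained global weak solutions for every Maxwell reflection law and small weighted $L^\infty$ perturbations. Ouyang--Wu \cite{OW} proved global well-posedness in $C^3$ domains with in-flow or diffuse reflection, and Kim--Seo \cite{KS} treated non-isothermal walls. All these results for bounded domains assume a boundary of class at least $C^{1,1}$.

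\para{Regularity and singularities} Guillen--Silvestre \cite{GS} proved that the spatially homogeneous equation does not blow up. For the inhomogeneous equation, local existence is known for large data \cite{HST}, and continuation criteria are given in \cite{SS,GH,GHS}. In particular, Golding--Henderson \cite{GH} showed that a Coulomb solution continues as long as it is bounded. Lemma~\ref{lem:apriori}(iv) below is a version of their result for our domains.

Bedrossian--Chen--Gualdani--Ji--Vicol--Yang \cite{BCGJVY} constructed finite-time singularities for interaction exponents $\gamma\in(\sqrt3,2]$, by following implosions of the Euler equations. Their distribution function stays bounded, and \cite{GH,GHS} give obstructions to this mechanism in the Coulomb case $\gamma=-3$. Caja-Lopez--Gualdani--Nota \cite{CGN} found singular homoenergetic solutions for soft and hard potentials. These have spatially constant density, and hence infinite mass.

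\para{Contributions of this paper} To our knowledge, Theorems~\ref{thm:small} and \ref{thm:point} give the first finite-time singularities for \eqref{eq:landau} in a bounded domain whose wall conserves mass and energy. Theorem~\ref{thm:small} appears to be the first for this equation from data close to a Maxwellian. Both theorems apply to every weak solution, so uniqueness is neither used nor claimed.

Our domains are not Lipschitz at the singular set. We do not settle global regularity in a fixed smooth domain, on the torus, or in $\R^3$. The proof requires specular reflection in the appendages, and it relies on the local term $8\pi F^2$, which is special to Coulomb interactions.

Several ingredients are classical. The geometry is a variant of the rooms-and-passages domains of Sobolev space theory \cite{Fr}, and the widening of a narrow beam by a reflecting cone is familiar in optics \cite{Wi}. Section~\ref{sec:sub} uses the principal eigenfunction as in Kaplan \cite{Ka}, and self-similar subsolutions as in Souplet--Weissler \cite{SW}.

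\subsection{Strategy of the Proof}

\para{The reduced equation} We first describe the mechanism formally. Suppose that $F=\rho\mu$, except in a narrow cone of velocities where $F=\Phi(|v|)$. The cone has small measure, so $a_F\approx\rho a_\mu$. The term $8\pi F^2$, however, sees the full height of $\Phi$. If $\sigma$ denotes distance along the beam, the equation inside the cone becomes
\begin{align}
\cN_\rho\Phi:=\rho(\sigma)\cA\Phi+8\pi\Phi^2-\partial_t\Phi-s\,\partial_\sigma\Phi=0,\qquad\cA\Phi:=a_\mu:D_v^2\big[\Phi(|v|)\big]. \label{eq:reduced}
\end{align}
Its diffusion no longer grows with the solution, and $\mu$ is an unstable steady state. Section~\ref{sec:sub} constructs unbounded subsolutions of \eqref{eq:reduced}.

\para{Amplifiers} Collisions erode the edge of the beam, so the beam must be renewed. We send it through a short converging reflecting cone, which widens its intact central part by a factor ten. It then crosses a tiny gap inside a room filled with Maxwellian gas, and enters a much thinner cone. Seen from the new entrance, the intact part fills a narrow set of directions, and almost all other directions lead into the room.

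Section~\ref{sec:amp} shows that along a chain of such cones the solution dominates the subsolutions of \eqref{eq:reduced}. The only information used about the rest of the solution is a bound $\mu/m\leq F\leq m\la^{-6}$, where $m$ may be arbitrarily large if the chain is fine enough.

\para{Blow-up} We attach one chain for each $m$. A solution that survives past the blow-up time of a subsolution satisfies the preceding bound for all large $m$. The corresponding chains then force it to exceed its own supremum. Sections~\ref{sec:comp} and \ref{sec:local} supply the comparison estimates and the local theory, and Section~\ref{sec:main} completes the proofs.

\section{Trace Identities and Comparison Estimates}\label{sec:comp}

\subsection{The Coefficients}

Splitting the convolutions near and away from the singularity gives
\begin{align}
|a_G|+|b_G|\lesssim\|G\|_*,\qquad|a_G|\lesssim\|G\|_{L^\infty_v}^{1/3}\|G\|_{L^1_v}^{2/3}. \label{eq:coef}
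\end{align}
The matrix $a_\mu$ is smooth and positive definite \cite{Guo}, and $G\geq c\mu$ implies $a_G\geq ca_\mu$. Let $\alpha_1(s)$ and $\alpha_2(s)$ be its radial and tangential eigenvalues, so that $\alpha_1(0)=\alpha_2(0)$. Since $a(z)z=0$, we have $b_\mu=-a_\mu v$. Hence, for radial $\psi$,
\begin{align}
\cA\psi=\alpha_1\psi''+\frac{2\alpha_2}s\psi',\qquad\cA\psi+8\pi\mu\psi=\frac1{s^2}\Big(s^2\alpha_1\mu\Big(\frac\psi\mu\Big)'\Big)',\qquad\cA\mu=-8\pi\mu^2. \label{eq:radial}
\end{align}

\subsection{A Kato Inequality and Compactness}

A \emph{cutoff} is a locally Lipschitz function $\zeta(t,x)\geq0$ with compact support in $[t_0,t_1]\times(U\cup\Gamma)$. A \emph{barrier} is a $C^2$ function $\Psi(t,x,v)$ that satisfies \eqref{eq:specular} on the part of $\Gamma$ in the support of $\zeta$.

Let $G\geq0$ with $\la^6G$ bounded. Let $F$ solve $YF=Q(G,F)$ with specular reflection and the regularity needed for \eqref{eq:green}. Apply \eqref{eq:green} to $u:=F-\Psi$ and $\varphi=\zeta\chi$, where $\chi\in C_c^\infty(\R^3_v)$ is radial. The boundary integrand is odd under $R_x$, so the boundary term vanishes. Integrating by parts in $v$ gives
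\begin{align}
&\Big[\int\beta(u)\zeta\chi\Big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\int\beta''(u)\,a_G\nabla_vu\cdot\nabla_vu\,\zeta\chi \label{eq:renorm}\\
&\quad=\int_{t_0}^{t_1}\!\!\int\beta(u)\Big(\chi Y\zeta+\zeta\,a_G:D_v^2\chi+2\zeta\,b_G\cdot\nabla_v\chi\Big)\notag\\
&\qquad+\int_{t_0}^{t_1}\!\!\int\zeta\chi\Big(\beta'(u)\big(Q(G,\Psi)-Y\Psi\big)+8\pi G\big(u\beta'(u)-\beta(u)\big)\Big).\notag
\end{align}
Approximation extends this from smooth to Lipschitz cutoffs.

\begin{lemma}[Kato inequality]\label{lem:kato}
Let $F$ be a weak solution in $(U,\Gamma)$, and fix a sign. Suppose that $w:=(\pm(F-\Psi))_+$ is $O(\la^{-6})$ on $\supp\zeta$, and that
\begin{align*}
\pm\big(Q(F,\Psi)-Y\Psi\big)\leq h\quad\text{on }\{\zeta w>0\},
\end{align*}
where $h\geq0$ and $\zeta h$ is integrable. Then
\begin{align}
\Big[\int\zeta w\Big]_{t_0}^{t_1}\leq\int_{t_0}^{t_1}\!\!\int\big(wY\zeta+\zeta h\big). \label{eq:kato}
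\end{align}
In a domain with singular set $Z$, one may take $\zeta\equiv1$.
\end{lemma}

\begin{proof}
In \eqref{eq:renorm} with $\chi\geq0$, use convex $\beta_i$ with $0\leq\beta_i(u)\leq(\pm u)_+$, $|\beta_i'|\leq1$, $\beta_i'(u)\to\pm\mathbf 1_{\{\pm u>0\}}$ and $|u\beta_i'-\beta_i|\leq1/i$. Drop the diffusion term on the left. Let $i\to\infty$, and then $\chi\to1$, using \eqref{eq:coef} and the decay of $w$.

For the last assertion, take $\zeta_r=0$ within distance $r$ of $Z$ and $\zeta_r=1$ beyond distance $2r$. Then $\int|\nabla\zeta_r|\dd x=O(r)$, and we let $r\to0$.
\end{proof}

We write $(U_i,\Gamma_i)\to(U,\Gamma)$ if each compact subset of $U\cup\Gamma$ has a neighborhood in which $U_i=U$ and $\Gamma_i=\Gamma$ for all large $i$.

\begin{lemma}[Interior continuity and compactness]\label{lem:compact}
Consider weak solutions on $[0,T]$ that satisfy
\begin{align}
\mu/m\leq F\leq m\la^{-6}. \label{eq:twosided}
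\end{align}
\begin{enumerate}
\item They are H\"older continuous on compact subsets of $(0,T]\times U\times\R^3$. The bounds depend only on $m$, the compact set, and its distance to $\partial U$. If $F(0)=\rho_0(x)\mu$ with $|\nabla\rho_0|\leq m$, the same holds up to $t=0$.
\item Let $F_i$ be such solutions in $(U_i,\Gamma_i)\to(U,\Gamma)$, with $F_i(0)\to F_0$ almost everywhere. Then a subsequence converges, locally uniformly in $(0,T]\times U\times\R^3$, to a weak solution in $(U,\Gamma)$ with datum $F_0$.
\end{enumerate}
The estimate for $t>0$ also holds for $YF=Q(G,F)$ when $F$ and $G$ satisfy \eqref{eq:twosided}. So does \textup{(ii)}, if the coefficients $G_i$ converge almost everywhere.
\end{lemma}

\begin{proof}
Golse--Imbert--Mouhot--Vasseur \cite{GIMV} proved the following. Let $f$ be a weak solution of $Yf=\divv_v(A\nabla_vf)+B\cdot\nabla_vf+S$ in a backward kinetic cylinder, where $A,B,S$ are bounded and $A$ is uniformly elliptic. Then a H\"older norm of $f$, in a smaller cylinder with the same top time, is bounded by a multiple of $\|f\|_{L^2}+\|S\|_{L^\infty}$.

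We apply this with $A=a_G$, $B=-b_G$ and $S=8\pi GF$. If $F(0)=\rho_0\mu$, extend $F$ by $\rho_0\mu$ to $t<0$, in the manner of \cite[Section~6]{OW}. Since $Q(\rho_0\mu,\rho_0\mu)=0$, this only adds the bounded source $\mathbf 1_{\{t<0\}}\mu\,v\cdot\nabla\rho_0$. This proves (i).

For (ii), part (i) gives a locally uniformly convergent subsequence. The coefficients converge pointwise and boundedly, by dominated convergence. Take $\Psi=0$ in \eqref{eq:renorm}, with $\beta(u)=u^2$ on $[0,m]$. This bounds $\nabla_vF_i$ in $L^2$ on compact subsets of $[0,T]\times(U\cup\Gamma)\times\R^3$. The traces are bounded by $m$, so a subsequence converges weakly-$*$ to a function satisfying \eqref{eq:specular}. Passing to the limit in \eqref{eq:green} with $\beta(u)=u$ identifies the equation, the trace and the initial value.
\end{proof}

\subsection{Two Local Estimates}

The first estimate says that collisions have little effect during a short flight that avoids the wall.

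\begin{lemma}[Free flight]\label{lem:flight}
Let $F$ be a weak solution with $c\mu\leq F\leq K\la^{-6}$ for some $c>0$. Let $0<\tau\leq t\leq T$ and $0<\kappa\leq1$, and put $V:=\overline{B(v,\kappa)}$. Assume that
\begin{align*}
\{x-\tau'v':0\leq\tau'\leq\tau,\ v'\in V\}\subset U.
\end{align*}
Let $\|\psi\|_{C^2(\R^3)}\leq B$, and suppose that $\pm\big(F(t-\tau,x-\tau v',v'')-\psi(v'')\big)\leq0$ for $v',v''\in V$. Then
\begin{align}
\pm\big(F(t,x,v)-\psi(v)\big)\lesssim K(K+B)\frac\tau{\kappa^2}. \label{eq:flight}
\end{align}
\end{lemma}

\begin{proof}
For $t-\tau\leq t'\leq t$, set
\begin{align*}
\Psi(t',v')&:=\psi(v')\pm\frac{K+B}{\kappa^2}\Big(2|v'-v|^2+CK(t'-t+\tau)\Big),\\
\zeta(t',x')&:=\Big(\kappa(t-t')-\big|x'-x+(t-t')v\big|\Big)_+.
\end{align*}
The function $w=(\pm(F-\Psi))_+$ vanishes for $v'\notin V$, while $Y\zeta\leq0$ for $v'\in V$. On $\{w>0\}$ we have $\pm F\Psi\leq K^2$. Hence $\pm(Q(F,\Psi)-Y\Psi)\leq0$ there when $C$ is large. Since $\zeta w=0$ at time $t-\tau$, Lemma~\ref{lem:kato} gives $\zeta w=0$. Continuity of $F$ at $(t,x,v)$ yields \eqref{eq:flight}.
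\end{proof}

The second estimate says that a region with small openings stays close to equilibrium.

\begin{lemma}\label{lem:room}
Let $F\leq K\la^{-6}$ be a weak solution, let $\rho\in[\frac12,2]$, and let $\zeta=\zeta(x)$ be a cutoff. Suppose that $|F(0)-\rho\mu|\leq\eta\la^{-6}$ on $\supp\zeta$. With $\Lambda=C(1+K)$, the function
\begin{align*}
w:=\big(|F-\rho\mu|-\eta e^{\Lambda t}\la^{-6}\big)_+
\end{align*}
satisfies
\begin{align}
\int\zeta w(t)\lesssim(1+K)e^{Ct}\int_U|\nabla\zeta|\dd x. \label{eq:room}
\end{align}
\end{lemma}

\begin{proof}
Let $\Psi_\pm:=\rho\mu\pm\eta e^{\Lambda t}\la^{-6}$. Since $Q(F,\mu)=Q(F-\rho\mu,\mu)$ and $|F-\rho\mu|\leq\eta e^{\Lambda t}\la^{-6}+w$,
\begin{align*}
|Q(F,\rho\mu)|\leq C\eta e^{\Lambda t}\la^{-6}+h,\qquad h:=C\la^2\mu\,\big(|\cdot|^{-1}*w\big)+Cw.
\end{align*}
Also $Q(F,\la^{-6})\leq CK\la^{-6}$. Therefore $\pm(Q(F,\Psi_\pm)-Y\Psi_\pm)\leq h$. We have $\int h\dd v\lesssim\int w\dd v$ and $\int|v|w\dd v\lesssim1+K$. Add the two inequalities \eqref{eq:kato} and apply Gr\"onwall's inequality.
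\end{proof}

\section{Local Existence and Continuation}\label{sec:local}

The constants in this section do not depend on the domain.

\begin{lemma}\label{lem:apriori}
Let $F\not\equiv0$ be a weak solution on $[0,T]$ in a domain with singular set $Z$. Put $K(t):=\sup_{t'\leq t}\|F(t')\|_*$.
\begin{enumerate}
\item The function $K$ is Lipschitz, and $K'\leq CK^2$.
\item If $F_0\geq c\mu$, then $F(t)\geq c\,e^{-CK(t)t}\mu$.
\item If $F_0\leq M$, then $F(t)\leq M/(1-8\pi Mt)$ as long as $8\pi Mt<1$.
\item If $F\leq M$ on $[0,T]$, then $K(t)\lesssim(M+K(0))e^{CMt}$.
\item The mass $\int F$ and the energy $\int|v|^2F$ are constant.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:kato} with $\zeta\equiv1$.

\proofstep{Parts (i)--(iii)} The upper barrier $K(t_0)e^{CK(t_1)(t-t_0)}\la^{-6}$ gives $K(t_1)\leq K(t_0)e^{CK(t_1)(t_1-t_0)}$, which proves (i). For (ii), use the lower barrier $c\,e^{-CK(t_1)t}\mu$ on $[0,t_1]$, together with $Q(F,\mu)\geq-\mu\tr a_F$. For (iii), the barrier $\Psi=M/(1-8\pi Mt)$ satisfies $Q(F,\Psi)-Y\Psi=8\pi\Psi(F-\Psi)$, and Gr\"onwall's inequality applies.

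\proofstep{Part (iv)} Let $N(t):=\sup_{t'\leq t}\||v|^6F(t')\|_{L^\infty}$. On $[0,t_1]$ we have $\int F\dd v\lesssim(MN(t_1))^{1/2}$, so $|a_F|\lesssim M^{2/3}N(t_1)^{1/3}$ by \eqref{eq:coef}. Use the barrier $\Psi=N(t_0)e^{\Lambda(t-t_0)}|v|^{-6}$, smoothly truncated above the level $M$. Where $F>\Psi$ we have $|v|^6>N(t_0)/M$. Hence $Q(F,\Psi)\leq\Lambda\Psi$ there, with $\Lambda:=CM(N(t_1)/N(t_0))^{1/3}$.

It follows that $N(t_1)\leq N(t_0)e^{\Lambda(t_1-t_0)}$. Thus $N$ is Lipschitz and $N'\leq CMN$. Since $K\lesssim M+N$, this proves (iv).

\proofstep{Part (v)} In \eqref{eq:renorm}, take $\Psi=0$ and $\beta(u)=u$, and let $\zeta\to1$ as in Lemma~\ref{lem:kato}. Then let $\chi$ tend to $1$ or to $|v|^2$. In the second case the limiting collision term is $\int F(2\tr a_F+4b_F\cdot v)\dd v$. It vanishes by symmetry in the two velocity variables.
\end{proof}

\begin{proposition}[Maximal solutions]\label{prop:local}
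Let $\Om$ be a domain with singular set $Z$. Suppose that $(\Om_k,\partial\Om_k)\to(\Om,\partial\Om\setminus Z)$ for some $C^\infty$ domains $\Om_k\subset\Om$. If $c\mu\leq F_0\leq K_0\la^{-6}$ with $c>0$, then a maximal solution with datum $F_0$ exists. Every maximal solution with $T_*<\infty$ satisfies \eqref{eq:rate}.
\end{proposition}

\begin{proof}
\proofstep{The linear problem in a smooth domain} Let $T:=c_1/K_0$, with $c_1$ a small absolute constant. Let $\mathcal K$ be the closed convex subset of $L^2((0,T)\times\Om_k\times\R^3)$ defined by
\begin{align*}
c\,e^{-2CK_0t}\mu\leq G\leq2K_0\la^{-6}.
\end{align*}
Fix $G\in\mathcal K$. Let $H$ be the Hilbert space with squared norm $\int_0^T\!\int(f^2+a_G\nabla_vf\cdot\nabla_vf)$. Let $\mathcal V\subset H$ consist of the smooth functions that have compact velocity support, satisfy \eqref{eq:specular}, and vanish at $t=T$. Give $\mathcal V$ the squared norm $\|\varphi\|_H^2+\|\varphi(0)\|_{L^2}^2$. The form
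\begin{align*}
\mathcal E(f,\varphi):=\int_0^T\!\!\int\Big(-fY\varphi+\lambda f\varphi+(a_G\nabla_vf-b_Gf)\cdot\nabla_v\varphi\Big)
\end{align*}
is continuous in $f\in H$ for each $\varphi\in\mathcal V$. It is coercive on $\mathcal V$ for large $\lambda$, because the boundary term cancels and $-\int\varphi\,b_G\cdot\nabla_v\varphi=-4\pi\int G\varphi^2$.

Under these two conditions, Lions' theorem \cite[Chapter~III]{Li} gives $f\in H$ with $\mathcal E(f,\varphi)=\int F_0\varphi(0)$ for all $\varphi\in\mathcal V$. Comparison with \eqref{eq:green} shows that $F:=e^{\lambda t}f$ solves $YF=Q(G,F)$, with datum $F_0$ and specular reflection.

The convex function $\beta(u)=(1+u_+^4)^{1/4}-1$ satisfies $u\beta'\leq4\beta$ and $\beta\leq u^2$. Use $\beta(\pm u)$ in \eqref{eq:renorm}, with $\zeta=1$ and $\chi\to1$, and apply Gr\"onwall's inequality. This compares $F$ with the barriers $K_0e^{2CK_0t}\la^{-6}$ and $c\,e^{-2CK_0t}\mu$, so $F\in\mathcal K$. The same argument for a difference of solutions shows that $F$ is unique.

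\proofstep{The nonlinear problem} By Lemma~\ref{lem:compact}, dominated convergence and uniqueness, the map $G\mapsto F$ is continuous and has relatively compact image. Schauder's theorem gives a weak solution in $\Om_k$ on $[0,T]$. Lemma~\ref{lem:compact}(ii) then gives one in $\Om$. By Lemma~\ref{lem:apriori}(ii), the construction can be repeated from the final time. If the resulting time steps have finite sum, then $K$ is unbounded. In either case we obtain a maximal solution.

\proofstep{The blow-up rate} Suppose that $T_*<\infty$ and that \eqref{eq:rate} fails at some time. Parts (iii), (iv) and (ii) of Lemma~\ref{lem:apriori} give \eqref{eq:twosided} on $[0,T_*)$ for some $m$. The gradient bound in the proof of Lemma~\ref{lem:compact} then makes $F$ a weak solution on $[0,T_*]$. It can be continued from $F(T_*)$, which contradicts maximality.
\end{proof}

\section{Subsolutions of the Reduced Equation}\label{sec:sub}

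\begin{definition}\label{def:sub}
Let $\rho:[0,L]\to[\frac12,2]$ be smooth. An \emph{exploding subsolution} with blow-up time $T_0$ is a smooth function $\Phi(t,\sigma,s)$ on $[0,T_0)\times[0,L]\times[s_-,s_+]$, where $0<s_-<s_+$, such that
\begin{align}
\cN_\rho\Phi>0,\qquad\Phi(t,\sigma,s_\pm)<0,\qquad\Phi(0,\sigma,s)<\rho(\sigma)\mu(s),\qquad\sup\Phi=\infty. \label{eq:sub}
\end{align}
\end{definition}

\subsection{Instability of the Maxwellian}

The linearization of the collision part of \eqref{eq:reduced} at $\mu$ is $\cL:=\cA+16\pi\mu$.

\begin{lemma}\label{lem:eigen}
There are $\lambda>0$, $0<s_1<s_2$, and a smooth function $\psi$, positive on $(s_1,s_2)$ and zero elsewhere, such that $\cL\psi\geq\lambda\psi$.
\end{lemma}

\begin{proof}
By \eqref{eq:radial}, $\cL$ is symmetric in $L^2(s^2\mu^{-1}\dd s)$. Its quadratic form at $\mu\chi$ is
\begin{align*}
-\int s^2\alpha_1\mu\,(\chi')^2\dd s+8\pi\int s^2\mu^2\chi^2\dd s.
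\end{align*}
Take $\chi$ supported in $[s_1,s_2]$ and equal to one on $[2s_1,s_2-1]$. The first integral tends to zero as $s_1\to0$ and $s_2\to\infty$. Hence, for suitable $s_1$ and $s_2$, the principal Dirichlet eigenvalue of $\cL$ on $[s_1,s_2]$ is positive. Call it $2\lambda$. Its eigenfunction $\psi_0$ is positive inside the interval and has nonzero derivative at both ends.

For $c>0$, the function $\psi:=\psi_0e^{-c/\psi_0}$ extends smoothly by zero, and
\begin{align*}
\cL\psi-\lambda\psi=e^{-c/\psi_0}\Big(\lambda\psi_0+2\lambda c-16\pi\mu c+\frac{c^2\alpha_1(\psi_0')^2}{\psi_0^3}\Big).
\end{align*}
Note that $16\pi\mu<4$. Where $\psi_0\geq4c/\lambda$, the first term absorbs the negative one. The remaining points lie near the ends when $c$ is small, and there the last term is $\gtrsim1/c$. A small $c$ therefore works.
\end{proof}

The next lemma turns an arbitrarily small source into blow-up.

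\begin{lemma}\label{lem:profile}
For small $\omega>0$ there are $\xi_*\lesssim\ln\frac1\omega$ and a smooth unbounded function $\Theta(\xi,s)\geq0$, defined for $\xi<\xi_*$, with the following properties. It vanishes for $\xi\leq0$ and for $s\notin(s_1,s_2)$. For every $\rho\in[\frac12,2]$,
\begin{align}
2|\partial_\xi\Theta|+\frac\lambda4\Theta\leq\rho\cL\Theta+8\pi\Theta^2+\frac\omega4s\mu. \label{eq:profile}
\end{align}
\end{lemma}

\begin{proof}
Let $\vartheta$ be smooth and nondecreasing, equal to zero on $(-\infty,0]$ and to one on $[1,\infty)$.

\proofstep{Linear growth} Put $g(\xi):=c_1\omega e^{\lambda\xi/8}\vartheta(\xi)$. By Lemma~\ref{lem:eigen}, for a small absolute $c_1$,
\begin{align}
2g'\psi+\frac\lambda4g\psi=\frac\lambda2g\psi+2c_1\omega e^{\lambda\xi/8}\vartheta'\psi\leq\rho\cL(g\psi)+\frac\omega4s\mu. \label{eq:linear-growth}
\end{align}

\proofstep{Nonlinear growth} Let $V(y):=\exp(-1/(1-y^2))$ for $|y|<1$, and $V(y):=0$ otherwise. Fix $s_0\in(s_1,s_2)$. Choose $\tau_0\in(0,1)$ so that $\psi$ has a positive lower bound on $\{|s-s_0|\leq\sqrt{\tau_0}\}$. With $\tau:=\xi_*-\xi$, put
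\begin{align*}
\Xi:=\frac B\tau V(y),\qquad y:=\frac{s-s_0}{\sqrt\tau}.
\end{align*}
For $0<\tau\leq\tau_0$, formula \eqref{eq:radial} gives
\begin{align}
\rho\cL\Xi+8\pi\Xi^2-2|\partial_\xi\Xi|-\frac\lambda4\Xi\geq\frac B{\tau^2}\Big(\rho\alpha_1V''+8\pi BV^2-C\big(V+|V'|\big)\Big). \label{eq:nonlinear-growth}
\end{align}
As $|y|\uparrow1$, we have $V''/(V+|V'|)\to+\infty$. On the rest of $(-1,1)$, the function $V$ is bounded below. Hence the right side is nonnegative for a large absolute $B$.

\proofstep{Matching} Define $\Theta:=g\psi+\widetilde\Xi$, where $\widetilde\Xi:=\vartheta(2-2\tau/\tau_0)\,\Xi$. Then $\Theta^2\geq(g\psi)^2+\widetilde\Xi^2$. Inequalities \eqref{eq:linear-growth} and \eqref{eq:nonlinear-growth} give \eqref{eq:profile}, except possibly where $\tau_0/2\leq\tau\leq\tau_0$ and $|s-s_0|\leq\sqrt{\tau_0}$. In that region, the terms involving $\widetilde\Xi$ are bounded by an absolute constant. They are absorbed by $8\pi(g\psi)^2$ if $\xi_*:=\frac8\lambda\ln\frac1\omega+C_1$ with $C_1$ large.
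\end{proof}

\begin{proposition}\label{prop:small-sub}
Let $c_2>0$, let $\eps$ be small in terms of $c_2$, and put $L:=\lceil\ln^2\frac1\eps\rceil$. Suppose that $\rho:[0,L]\to[\frac12,2]$ is smooth and $\rho'\leq-c_2\eps/L$. Then there is an exploding subsolution with $T_0\lesssim\ln\frac1\eps$ and $\Phi(t,0,s)<0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:profile} with $\omega:=c_2\eps/L$, and set $T_0:=\xi_*$.

Choose a smooth $k\geq1$ on $(0,\infty)$, with $k=s^{-1/2}$ near zero and $k=1$ for $s\geq1$. Since $\cA s^{-1/2}=(\frac34\alpha_1-\alpha_2)s^{-5/2}$ and $\alpha_1(0)=\alpha_2(0)>0$, we have $\cL k<0$ near zero. Therefore $\cL k\leq C_2s\mu$ on $(0,\infty)$.

Put $\eta:=\omega/(4C_2)$. Choose $s_-<s_1$ with $\eta k(s_-)\geq1$, and $s_+>s_2$ with $2\mu(s_+)<\eta$ and $s_+\lesssim(\ln\frac1\eps)^{1/2}$. Define
\begin{align}
\Phi:=\rho\mu+u,\qquad u:=\Theta\Big(t-\frac{L-\sigma}{s_2},s\Big)-\eta k(s)-E,\qquad E:=e^{(s_++10)t-\sigma}. \label{eq:Phi-small}
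\end{align}
Where $\Theta>0$, we have $\sigma>L-s_2T_0$. There $\ln E\leq C(\ln\frac1\eps)^{3/2}-L$, so $\eta k+E\leq\lambda/(64\pi)$ for small $\eps$. Consequently $8\pi u^2\geq8\pi\Theta^2-\frac\lambda4\Theta$ everywhere.

Using $\cA\mu=-8\pi\mu^2$, and $1+s/s_2\leq2$ on the support of $\Theta$, we obtain
\begin{align*}
\cN_\rho\Phi&=\rho\cL u+8\pi u^2-(\partial_t+s\partial_\sigma)u-s\rho'\mu\\
&\geq\Big(\rho\cL\Theta+8\pi\Theta^2-\frac\lambda4\Theta-2|\partial_\xi\Theta|\Big)+(\omega-2C_2\eta)s\mu+(s_++10-s-16\pi\rho\mu)E\\
&\geq\frac\omega4s\mu.
\end{align*}
The term $\Theta$ vanishes at $s=s_\pm$, at $t=0$ and at $\sigma=0$. The choices of $s_\pm$, and the bound $E\geq1$ at $\sigma=0$, give the required signs there. Finally, $\Phi(t,L,s)$ is unbounded above as $t\uparrow T_0$.
\end{proof}

\subsection{A Concentrated Pulse}

\begin{proposition}\label{prop:pulse}
Fix $c_0\in(0,1]$. Let $N$ be large and $t_0:=c_0/N$. For $\rho\equiv1$ and $L=1$, there is an exploding subsolution with $T_0=t_0+8/N$ and $\Phi(t,0,s)\leq N/4$. Moreover, $\Phi(t,0,s)<0$ unless $|t-t_0|<t_0/10$ and $|s-1|<1/20$.
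\end{proposition}

\begin{proof}
Let $[s_-,s_+]:=[\frac12,\frac32]$, $\tau_0:=8/N$ and $\tau:=T_0-t$. Set
\begin{align*}
z:=\Big(s-1,\ \frac{\sigma-\tau_0+s\tau}{\tau_0}\Big),\qquad r^2:=\frac{|z|^2}{D\tau},\qquad\Phi:=\frac{1-r^2}\tau.
\end{align*}
Then $(\partial_t+s\partial_\sigma)z=0$ and $|\partial_sz|\leq2$. Choose $D$ large, and then $N$ so large that $D\tau\leq1$. We get
\begin{align*}
\tau^2\cN_1\Phi\geq8\pi(1-r^2)^2-1+2r^2-\frac{C(1+r)}D\geq8\pi(1-r^2)^2-\frac{11}{10}+\frac{19}{10}r^2.
\end{align*}
The right side is positive both for $r^2\leq\frac35$ and for $r^2\geq\frac35$.

Where $\Phi\geq0$, we have $|z|\lesssim N^{-1/2}$, and hence $|\sigma+t_0-t|\lesssim N^{-3/2}$. For large $N$ this gives $|s-1|<\frac1{20}$ and $|\sigma+t_0-t|<t_0/10$. All the sign conditions follow. At such a point with $\sigma=0$, we have $\Phi\leq1/\tau\leq2/\tau_0=N/4$. Finally, $\Phi=1/\tau$ at $s=1$, $\sigma=t-t_0$.
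\end{proof}

\section{Construction of the Amplifiers}\label{sec:amp}

Fix an integer $m\geq2$ and a smooth unit-speed curve $X:[0,L]\to\R^3$ with
\begin{align}
X(0)\cdot e_3=0,\qquad X'\cdot e_3>0,\qquad X'=e_3\ \text{near }\sigma=0. \label{eq:curve}
\end{align}
Let $\cO$ be a bounded open neighborhood of the curve. In this section, $C_m$ denotes a constant depending only on $m$ and $X$.

\begin{definition}\label{def:adm}
Let $(U,\Gamma)$ be a regular pair with $U\subset\cO$. We call $(F,\Phi)$ \emph{$m$-admissible} if the following holds for some $0<T\leq m$ and $1/m\leq s_-<s_+\leq m$.
\begin{enumerate}
\item $F$ is a weak solution in $(U,\Gamma)$ on $[0,T]$ and satisfies \eqref{eq:twosided}. Its datum is $\rho_0(x)\mu$, where $\rho_0:\cO\to[\frac12,2]$ has Lipschitz constant at most $m$.
\item $\Phi$ has $C^{2,1}$ norm at most $m$ on $[0,T]\times[0,L]\times[s_-,s_+]$, and
\begin{align*}
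\cN_{\rho_0\circ X}\Phi\geq\frac1m,\qquad\Phi(t,\sigma,s_\pm)\leq-\frac1m,\qquad\Phi(0,\sigma,s)\leq\rho_0(X(\sigma))\mu(s)-\frac1m.
\end{align*}
\item $F(t,x,v)\geq\Phi(t,0,|v|)+\frac1m$ for $0<t\leq T$, $x\in U\cap\Hs$, $s_-\leq|v|\leq s_+$ and $\angle(v,e_3)\leq\frac1m$.
\end{enumerate}
\end{definition}

\begin{proposition}[Amplifier]\label{prop:amp}
There is a connected open set $\cU\supset\Hs$ with $C^\infty$ boundary, such that $\cU\setminus\Hs$ is relatively compact in $\cO$, with the following property. Every $m$-admissible pair in $(\cU\cap\cO,\partial\cU\cap\cO)$ satisfies
\begin{align}
\max\Phi\leq\|F\|_{L^\infty}+1. \label{eq:amp}
\end{align}
\end{proposition}

We first prove this for a set with circular edges. The edges are rounded in Section~\ref{sec:round}.

\subsection{Rooms, Cones and Gaps}

We use three small parameters, chosen in the order $\delta$, $\ell$, $d_0$. Each is small in terms of $m$, $X$, $\cO$ and the preceding ones. The symbol $o(1)$ refers to $d_0\to0$. Set
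\begin{align}
\theta:=\ell^{1/4},\qquad d_j:=100^{-j}d_0,\qquad D_j:=\frac{d_j}{100\,\theta}. \label{eq:scales}
\end{align}

Let $X_0=X(0),X_1,\dots,X_J$ be successive points of the curve with $|X_{j+1}-X_j|=\ell$, where $J$ is maximal. Let $\Pi$ be the polygon through these points, and put $\nu_j:=(X_{j+1}-X_j)/\ell$. Then
\begin{align*}
\nu_0=e_3,\qquad|\nu_{j+1}-\nu_j|+|X_j-X(j\ell)|\leq C_m\ell,\qquad0\leq L-J\ell\leq2\ell.
\end{align*}
Nonadjacent sides of $\Pi$ are at distance at least $\ell/2$.

For the $j$th side, $0\leq j<J$, let $y:=(x-X_j)\cdot\nu_j$, and let $r$ be the distance to the line containing that side. With $\varrho_j(y):=d_j(10-9y/\ell)$, define the \emph{passage} and its \emph{wall} by
\begin{align}
P_j&:=\{0<y<\ell-D_j,\ r<\varrho_j(y)\}, \label{eq:passage}\\
W_j&:=\{0\leq y\leq\ell-D_j,\ \varrho_j(y)\leq r\leq2\varrho_j(y)\}.\notag
\end{align}
Let $S_j^-$ and $S_j^+$ be the open discs that bound $P_j$ at $y=0$ and $y=\ell-D_j$. We call them the entrance and the exit. A gap of length $D_j$ separates $S_j^+$ from $S_{j+1}^-$.

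The \emph{rooms} are the balls $\cB_j:=B(X_j,\ell/4)$, $1\leq j\leq J$. Put
\begin{align}
\cU^0:=\Hs\cup S_0^-\cup\bigcup_jP_j\cup\Big(\bigcup_j\cB_j\setminus\bigcup_jW_j\Big). \label{eq:sharp}
\end{align}
Thus each passage protrudes, like a hollow needle, to the centers of the rooms that it joins. The set $\cU^0$ is open and connected. Its boundary is smooth except along finitely many disjoint circles. Let $U:=\cU^0\cap\cO$, and let $\Gamma$ be $\partial\cU^0\cap\cO$ without these circles.

Until Section~\ref{sec:round}, $(F,\Phi)$ is an $m$-admissible pair in $(U,\Gamma)$, and $\rho_j:=\rho_0(X_j)$. All estimates are uniform over such pairs.

\para{Invariants in a cone} The passage $P_j$ is part of a circular cone with apex $p_j:=X_j+\frac{10}9\ell\nu_j$. In $P_j$ we write $\tx:=(x-p_j)/\ell$. Then
\begin{align}
\tx=-\Big(\frac{10}9-\frac y\ell\Big)\nu_j+o(1),\qquad Y|\tx\times v|^2=0,\qquad Y(\tx\cdot v)=\frac{|v|^2}\ell. \label{eq:invariants}
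\end{align}
On the lateral surface, the normal is orthogonal to $\tx$. Reflection there preserves $|v|$ and $\tx\cdot v$, and hence also $|\tx\times v|$.

\begin{lemma}[Comparison in a passage]\label{lem:passage}
Let $\Psi$ be $C^2$ on $[0,T]\times\overline{P_j}\times\R^3$, and let it depend on $v$ only through $|v|$ and $\tx\cdot v$. Suppose that $w:=(\pm(F-\Psi))_+$ vanishes for large $|v|$, at $t=0$, on $S_j^-\times\{v\cdot\nu_j>0\}$, and on $S_j^+\times\{v\cdot\nu_j<0\}$. If $\pm(Q(F,\Psi)-Y\Psi)\leq C_mw$ on $\{w>0\}$, then $w=0$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:kato} with $\zeta=\mathbf 1_{P_j}\zeta_i(y)$. Here $\zeta_i$ is piecewise linear, zero within $1/i$ of the ends, and one beyond $2/i$. The discs lie in $U$, where $F$ is continuous. By dominated convergence, $\iint wY\zeta$ tends to the flux of $w$ into $P_j$ through the two discs. This flux is nonpositive by assumption, and Gr\"onwall's inequality gives $w=0$.
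\end{proof}

\subsection{The Diffusion Matrix in a Passage}

We show that $F$ is close to $\rho_j\mu$ first in the rooms, then on the discs, and finally for most velocities in the passages.

\begin{lemma}\label{lem:rooms}
For $1\leq j\leq J$, let $\cC_j:=\{|x-X_j|\leq\ell/5,\ \dist(x,\Pi)\geq\delta^2\ell/40\}$. Then
\begin{align*}
|F-\rho_j\mu|\leq C_m\ell\quad\text{on }[0,T]\times\cC_j\times\{|v|\leq2/\delta\}.
\end{align*}
\end{lemma}

\begin{proof}
All walls and passages lie within $20d_0$ of $\Pi$. Let $\zeta$ be the cutoff in $\overline{\cB_j}$ that vanishes within $30d_0$ of $\Pi$, equals one beyond $60d_0$, and is linear in the distance in between. Extend it by zero to the rest of $U$. Then $\int|\nabla\zeta|\dd x\lesssim\ell d_0$.

Apply Lemma~\ref{lem:room} with $\eta=Cm\ell$. The resulting function $w$ satisfies $\int\zeta w(t)\leq C_md_0$ for all $t$. By Lemma~\ref{lem:compact}(i), $w$ has a modulus of continuity independent of $d_0$ on a fixed neighborhood of the set in the statement. Hence $w\leq\ell$ on that set when $d_0$ is small.
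\end{proof}

\begin{lemma}\label{lem:discs}
Let $1\leq j<J$, $|v|\leq1/\delta$ and $|v\times\nu_j|\geq\delta$. Suppose that $x\in S_j^-$ and $v\cdot\nu_j\geq\delta$, or that $x\in S_j^+$ and $v\cdot\nu_j\leq-\delta$. Then
\begin{align*}
|F(t,x,v)-\rho_j\mu(v)|\leq C_{m,\delta}\,\ell.
\end{align*}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:flight} with $\kappa=\delta/4$ and $\tau=\min\{t,\delta\ell/20\}$. The backward rays $x-\tau'v'$ have length at most $\ell/10$, so they stay in the room that contains $x$. They leave the plane of the disc on the side opposite to $P_j$, so they miss $W_j$.

At most one other wall meets this room. It is $W_{j-1}$ for the entrance, and $W_{j+1}$ for the exit. It lies across a gap of length $D_i$, where $i=j-1$ or $i=j$, and the radii involved are at most $20d_i=2000\,\theta D_i$. Hence, seen from $x$, it lies within an angle $C\theta+C_m\ell$ of $\pm\nu_j$. On the other hand, $|v'\times\nu_j|/|v'|\geq3\delta^2/8$. The rays therefore miss this wall too.

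If $\tau=\delta\ell/20$, the endpoints of the rays are at distance at least $3\delta^2\ell/80-C_m\ell^2-o(1)$ from $\Pi$. They belong to $\cC_j$ or $\cC_{j+1}$, and Lemma~\ref{lem:rooms} applies. If $\tau=t$, we use the initial datum. In both cases Lemma~\ref{lem:flight} applies with $\psi=\rho_j\mu\pm C_m\ell$, and its error is at most $C_m\ell/\delta$.
\end{proof}

\begin{lemma}\label{lem:matrix}
For $1\leq j<J$,
\begin{align}
|a_F-\rho_ja_\mu|\leq C_m(\delta+C_{m,\delta}\,\ell)^{2/3}\quad\text{on }[0,T]\times P_j\times\R^3. \label{eq:matrix}
\end{align}
\end{lemma}

\begin{proof}
Let $I=(I_1,I_2):=(|v|^2,|\tx\times v|^2)$, and define
\begin{align*}
\cG_\delta:=\Big\{I\in\R^2:I_1<\delta^{-2},\ I_2>4\delta^2,\ \big|I_1-\tfrac{81}{100}I_2\big|>4\delta^2,\ |I_1-81I_2|>4\delta^2\Big\}.
\end{align*}
By \eqref{eq:invariants}, $|v\times\nu_j|^2$ equals $\frac{81}{100}I_2+o(1)$ on $S_j^-$ and $81I_2+o(1)$ on $S_j^+$. Hence Lemma~\ref{lem:discs} covers every velocity that enters $P_j$ with $I\in\cG_\delta$.

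Choose a smooth $\chi:\R^2\to[0,1]$ with bounded derivatives, equal to zero on $\cG_{2\delta}$ and to one outside $\cG_\delta$. Choose a bounded smooth function $H\geq0$ with $H'=1$ on $[-2/\delta,2/\delta]$. Let $C_3$ be the constant of Lemma~\ref{lem:discs}, increased so that $C_3\geq2m$. Set
\begin{align*}
\Psi_\pm:=\rho_j\mu\pm\Big((m+2)\chi(I)+C_3\ell+C_4\ell H(\tx\cdot v)\Big).
\end{align*}
Where $\pm(F-\Psi_\pm)>0$, we have $\chi(I)<1$. There $I\in\cG_\delta$, and so $\delta\leq|v|\leq1/\delta$. At such points $H(\tx\cdot v)$ is affine in $v$, and \eqref{eq:invariants} gives
\begin{align*}
\pm\big(Q(F,\Psi_\pm)-Y\Psi_\pm\big)\leq C_{m,\delta}-C_4\delta^2.
\end{align*}
This is nonpositive for a suitable $C_4=C_4(m,\delta)$. The term $C_3\ell$ gives the initial and boundary conditions of Lemma~\ref{lem:passage}. We conclude that $|F-\rho_j\mu|\leq C_{m,\delta}\ell$ whenever $I\in\cG_{2\delta}$.

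It remains to measure the excluded velocities. Fix $x$, and split $v$ into components $v_\parallel$ and $v_\perp$ parallel and orthogonal to $\tx$. For fixed $v_\perp$ and $c$, the condition $|I_1-cI_2|\leq16\delta^2$ confines $v_\parallel^2$ to an interval of length $32\delta^2$. It therefore confines $v_\parallel$ to a set of measure $O(\delta)$. The other excluded velocities have $|v_\perp|\lesssim\delta$ or $|v|\geq1/(2\delta)$. Thus
\begin{align*}
\int_{\{I\notin\cG_{2\delta}\}}\la^{-6}\dd v\lesssim\delta,\qquad\|F-\rho_j\mu\|_{L^1_v}\leq C_m\delta+C_{m,\delta}\,\ell.
\end{align*}
The second estimate in \eqref{eq:coef} gives \eqref{eq:matrix}.
\end{proof}

\subsection{Propagation of the Beam}

For $0\leq j<J$, consider the statement
\begin{align}
F(t,x,v)\geq\Phi(t,j\ell,|v|)\quad\text{for }0<t\leq T,\ x\in S_j^-,\ s_-\leq|v|\leq s_+,\ \angle(v,\nu_j)\leq\theta. \label{eq:induction}
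\end{align}
For $j=0$ it holds with an extra margin $1/m$, by Definition~\ref{def:adm}(iii) and continuity. The next two lemmas carry it from $j$ to $j+1$.

\begin{lemma}[Crossing a passage]\label{lem:beam}
Assume \eqref{eq:induction} for $j$. Let $x\in P_j$ with $y\geq\ell-3D_j$, and let $s_-<|v|<s_+$ and $\angle(v,\nu_j)\leq3\theta$. Then
\begin{align}
F(t,x,v)\geq\Phi(t,j\ell+y,|v|)+\frac\ell{4m^2}. \label{eq:exit}
\end{align}
\end{lemma}

\begin{proof}
\proofstep{The barrier} For $x\in\overline{P_j}$, put
\begin{align*}
q:=\frac{|\tx\times v|^2}{\theta^2|v|^2},\qquad\cD:=\{s_-<|v|<s_+,\ \tx\cdot v<0,\ q<1\}.
\end{align*}
By \eqref{eq:invariants}, we have $Yq=0$, and $\angle(v,\nu_j)\leq10\theta$ in $\cD$. Over $S_j^-$, where $|\tx|\geq\frac{10}9$, the latter bound improves to $\angle(v,\nu_j)\leq\theta$. With $\Lambda$ to be chosen in terms of $m$ and $X$, define in $\cD$
\begin{align}
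\Psi:=\Phi(t,j\ell+y,|v|)+\eta_j(y)-\cP,\qquad\cP:=3m\exp\Big(\frac{q-1}\theta+\frac{\Lambda y}\ell\Big), \label{eq:beam-barrier}
\end{align}
where
\begin{align*}
\eta_0(y):=\frac1{2m}-\Lambda y,\qquad\eta_j(y):=\frac y{2m^2}\quad(j\geq1).
\end{align*}
On the velocity boundary of $\cD$, either $|v|=s_\pm$ or $q=1$. In both cases $\Psi\leq-\frac1{2m}$. Compose $\Psi$ with a smooth nondecreasing function that is the identity above $-\frac1{8m}$ and constant below $-\frac1{4m}$. Extend the result by this constant outside $\cD$. This gives a barrier of the form required in Lemma~\ref{lem:passage}. The function $w:=(\Psi-F)_+$ is unchanged in $\cD$ and vanishes elsewhere.

\proofstep{The differential inequality} On $\{w>0\}$ we have $\Psi>0$, so $\cP\leq m+1$. Also $v\cdot\nu_j=|v|(1+O(\theta^2))\geq\frac1{2m}$. Since $|\nabla_vq|\leq C_m/\theta$ and $|D_v^2q|\leq C_m/\theta^2$,
\begin{align}
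|D_v^2\cP|\leq\frac{C_m}{\theta^4}\cP=\frac{C_m}\ell\cP,\qquad Y\cP\geq\frac\Lambda{2m\ell}\cP. \label{eq:penalty}
\end{align}
Let $j\geq1$. We have $F\Psi=\Psi^2-\Psi w$ and $\Psi^2\geq\Phi^2-C_m(\ell+\cP)$. Moreover, $Y\eta_j\leq\frac1{2m}$. Therefore
\begin{align*}
Y\Psi-Q(F,\Psi)\leq-\cN_{\rho_0\circ X}\Phi+\frac1{2m}+C_m\big(\theta^2+\ell+|a_F-\rho_ja_\mu|\big)+\Big(C_m-\frac\Lambda{2m}\Big)\frac\cP\ell+C_mw.
\end{align*}
For $j=0$ we use only \eqref{eq:coef}, and obtain
\begin{align*}
Y\Psi-Q(F,\Psi)\leq\Big(C_m-\frac\Lambda{2m}\Big)\Big(1+\frac\cP\ell\Big).
\end{align*}
These constants $C_m$ do not depend on $\Lambda$. Fix $\Lambda:=2mC_m$. Recall that $\cN_{\rho_0\circ X}\Phi\geq1/m$. By Lemma~\ref{lem:matrix}, for small $\delta$ and then small $\ell$, both cases give $Y\Psi-Q(F,\Psi)\leq C_mw$.

\proofstep{Conclusion} At $t=0$, we have $w=0$ by Definition~\ref{def:adm}(ii). On $S_j^-$, we have $w=0$ by \eqref{eq:induction}, using the extra margin when $j=0$. No velocity in $\cD$ enters through $S_j^+$. Lemma~\ref{lem:passage} gives $F\geq\Psi$ in $\cD$.

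At the points in the statement, $|\tx|=\frac19+o(1)$, and so $q\leq\frac14$. Hence $\cP\leq3m\,e^{\Lambda-3/(4\theta)}\leq\ell^2$ there. Since $\eta_j(y)\geq\ell/(3m^2)$, this proves \eqref{eq:exit}.
\end{proof}

\begin{lemma}[Crossing a gap]\label{lem:gap}
If $j+1<J$, then \eqref{eq:induction} for $j$ implies \eqref{eq:induction} for $j+1$.
\end{lemma}

\begin{proof}
Let $x\in S_{j+1}^-$ and $\angle(v,\nu_{j+1})\leq\theta$. We may assume that $\Phi_*:=\Phi(t,(j+1)\ell,|v|)$ is positive. Then $|v|$ is at distance at least $m^{-2}$ from $s_\pm$. We use Lemma~\ref{lem:flight} with
\begin{align*}
\kappa:=\ell^2,\qquad\tau:=\min\Big\{t,\frac{2D_j}{|v|}\Big\},\qquad\psi:=\Phi_*+\frac\ell{8m^2}.
\end{align*}
Every $v'$ with $|v'-v|\leq\kappa$ satisfies $s_-<|v'|<s_+$ and $\angle(v',\nu_j)\leq3\theta$. The backward rays leave the plane of $S_{j+1}^-$ away from $W_{j+1}$. Their distance to the axis of $P_j$ is at most
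\begin{align*}
10d_{j+1}+3D_j\cdot3\theta<d_j/2.
\end{align*}
They therefore miss $W_j$ as well, and lie in $U$.

If $\tau=2D_j/|v|$, the endpoints lie in $P_j$ and have $y\geq\ell-3D_j$. By \eqref{eq:exit}, the values of $F$ there are at least $\Phi_*+\ell/(4m^2)-m\ell^2-o(1)\geq\psi$. If $\tau=t$, Definition~\ref{def:adm}(ii) bounds the initial values below by $\Phi_*+1/m-C_m\ell\geq\psi$.

In both cases, Lemma~\ref{lem:flight} gives $F(t,x,v)\geq\psi-C_mD_j\ell^{-4}$. This is at least $\Phi_*$ for small $d_0$.
\end{proof}

By induction, \eqref{eq:induction} holds for all $j<J$. Every $\sigma\in[0,L]$ is within $3\ell$ of some such $j\ell$. Consequently every $m$-admissible pair in $(U,\Gamma)$ satisfies
\begin{align}
\max\Phi\leq\|F\|_{L^\infty}+3m\ell\leq\|F\|_{L^\infty}+\frac12. \label{eq:amp-sharp}
\end{align}
The parameters $\delta$, $\ell$ and $d_0$ are now fixed.

\subsection{Rounding the Edges}\label{sec:round}

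\begin{proof}[Proof of Proposition~\ref{prop:amp}]
Each edge of $\cU^0$ is a transversal intersection of two surfaces of revolution with a common axis. Round each corner in a meridian plane, within distance $1/i$ of the edge. For large $i$, this gives a connected smooth open set $\cU^i\supset\Hs$, and
\begin{align*}
(\cU^i\cap\cO,\partial\cU^i\cap\cO)\to(U,\Gamma).
\end{align*}
We claim that $\cU=\cU^i$ works for some $i$.

Otherwise there are $m$-admissible pairs $(F_i,\Phi_i)$ in these sets with $\max\Phi_i>\|F_i\|_{L^\infty}+1$. Since $\max\Phi_i>1$, Definition~\ref{def:adm}(ii) bounds the side lengths of their boxes from below. Pass to a subsequence along which the boxes converge, with limiting final time $T$. By Arzel\`a--Ascoli, we may also assume that the densities $\rho_0$ converge uniformly, and that $\Phi_i\to\Phi$ in $C^2$ after an affine identification of the boxes.

By Lemma~\ref{lem:compact}(ii), a further subsequence of $F_i$ converges to a weak solution $F$ in $(U,\Gamma)$ on each $[0,T']$, $T'<T$. All conditions of Definition~\ref{def:adm} pass to the limit. Applying \eqref{eq:amp-sharp} and letting $T'\uparrow T$, we obtain
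\begin{align*}
\max\Phi\leq\|F\|_{L^\infty}+\frac12\leq\liminf_{i\to\infty}\|F_i\|_{L^\infty}+\frac12\leq\max\Phi-\frac12.
\end{align*}
This is a contradiction.
\end{proof}

\section{Proof of the Main Results}\label{sec:main}

In both constructions we choose curves $X^m$ and disjoint neighborhoods $\cO_m$, $m\geq2$, which accumulate only at $Z$ and satisfy $\cO_m\cap\Hs\subset\Om_0$. Let $\cU_m$ be the amplifier given by Proposition~\ref{prop:amp} for $(m,X^m,\cO_m)$. Set
\begin{align}
\Om_k:=\Om_0\cup\bigcup_{2\leq m\leq k}(\cU_m\cap\cO_m),\qquad\Om:=\bigcup_k\Om_k. \label{eq:domain}
\end{align}
Each $\Om_k$ is a bounded connected $C^\infty$ domain, and $\Om$ is a domain with singular set $Z$. Moreover, $(\Om_k,\partial\Om_k)\to(\Om,\partial\Om\setminus Z)$. A weak solution in $\Om$ restricts to one in $(\cU_m\cap\cO_m,\partial\cU_m\cap\cO_m)$.

Proposition~\ref{prop:local} and Lemmas~\ref{lem:compact} and \ref{lem:apriori} give conclusion (i) in both theorems. They also give (iii) once $T_*$ is known to be finite. It remains to estimate $T_*$.

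\subsection{Proof of Theorem~\ref{thm:small} and Corollary~\ref{cor:smooth}}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
\proofstep{The domain} Let $(L_m)$ be a sequence of integers $L_m\geq2$ that takes each such value infinitely often. Let
\begin{align*}
\cO_m:=\big\{|(x_1-2^{-m},x_2)|<2^{-m-2},\ -2^{-m}<x_3<1+2^{-m}\big\}.
\end{align*}
Choose a curve $X^m:[0,L_m]\to\cO_m$ that satisfies \eqref{eq:curve} and
\begin{align}
\Big|X^m(\sigma)-\frac\sigma{L_m}e_3\Big|\lesssim2^{-m}. \label{eq:helix}
\end{align}
A very short vertical piece, joined smoothly to a thin helix with vertical speed $1/L_m$, has these properties. Define $\Om$ by \eqref{eq:domain}.

\proofstep{The upper bound for the lifespan} Let $L:=\lceil\ln^2\frac1\eps\rceil$, $\rho_0:=1+\eps\phi$ and $\rho(\sigma):=\rho_0(\frac\sigma Le_3)$. Then $\rho'\leq-c_2\eps/L$, where $c_2:=\min_Z|\partial_3\phi|$. Let $\Phi$ and $T_0\lesssim\ln\frac1\eps$ be given by Proposition~\ref{prop:small-sub}.

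Suppose that a maximal solution has $T_*>T_0$. By Definition~\ref{def:weak} and Lemma~\ref{lem:apriori}(ii), there is $K$ with
\begin{align}
\mu/K\leq F\leq K\la^{-6}\quad\text{on }[0,T_0]. \label{eq:assumed}
\end{align}
Choose $T<T_0$ so that $\max_{t\leq T}\Phi>K+1$.

On the compact box with $t\leq T$, the function $\Phi$ is smooth. The strict inequalities in \eqref{eq:sub}, and $\Phi(t,0,s)<0$, hold there with a positive margin. Let $m\to\infty$ through indices with $L_m=L$. By \eqref{eq:helix}, $\rho_0\circ X^m\to\rho$ uniformly. Hence $(F,\Phi)$ is $m$-admissible in the $m$th amplifier for all large such $m$; condition (iii) follows from $F\geq0$. Proposition~\ref{prop:amp} gives $\max_{t\leq T}\Phi\leq K+1$, a contradiction. Thus $T_*\leq T_0$.

\proofstep{The lower bound for the lifespan} Consider an interval $[0,t]$ on which $\|F\|_*\leq\|\mu\|_*+1$. Apply Lemma~\ref{lem:room} with $\rho=1$ and the cutoffs $\zeta_r$ from Lemma~\ref{lem:kato}. Letting $r\to0$ gives
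\begin{align*}
\|F(t)-\mu\|_*\leq C\|\phi\|_{L^\infty(\Om)}\,\eps\,e^{Ct}.
\end{align*}
By the continuity in Lemma~\ref{lem:apriori}(i), this bound persists until its right side reaches $\frac12$. In view of \eqref{eq:rate}, this proves the lower bound in \eqref{eq:lifespan}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Let $\Phi$ and $T_0\leq C_*\ln\frac1\eps$ be as above. Suppose that $F$ is a weak solution in $\Om_k$ with $F\leq M$ on $[0,T_0]$. Parts (iv) and (ii) of Lemma~\ref{lem:apriori} give \eqref{eq:assumed}, with $K$ independent of $k$ and $F$. The index $m$ in the preceding contradiction depends only on $K$, $\eps$ and $\phi$. Hence no such solution exists for $k\geq m$.
\end{proof}

\begin{remark}
The contradiction uses the boundary condition only inside the sets $\cO_m$. Thus no solution with datum \eqref{eq:small-data} satisfies \eqref{eq:assumed}, even if the rest of the wall carries an in-flow or diffuse-reflection condition.
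\end{remark}

\subsection{Proof of Theorem~\ref{thm:point}}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $\cO_m$ be the ball with center $(2^{-m},0,0)$ and radius $2^{-m-2}$. Let $X^m$ be a tightly wound curve of length one in $\cO_m$ that satisfies \eqref{eq:curve}. Define $\Om$ by \eqref{eq:domain}; its singular set is $\{0\}$. Suppose that a maximal solution has $T_*>T_0:=t_0+8/N$.

\proofstep{Arrival of the pulse} By Lemma~\ref{lem:apriori}(i), $\|F(t)\|_*\leq200N$ for $t\leq2t_0$, if $c_0$ is small. Let
\begin{align*}
|t-t_0|\leq\frac{t_0}{10},\qquad x\in\Hs,\qquad|x|\leq\frac{t_0}{10},\qquad|v-e_3|\leq\frac1{10}.
\end{align*}
For $|v'-v|\leq\frac1{10}$, the backward ray from $x$ stays in $\Om_0$ during the time $t$, and $|x-tv'+t_0e_3|\leq t_0/2$. Apply Lemma~\ref{lem:flight} with $\tau=t$, $\kappa=\frac1{10}$ and $\psi=N$. By \eqref{eq:bump}, after decreasing the absolute constant $c_0$,
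\begin{align}
F(t,x,v)\geq N-CN^2t_0\geq\frac N2. \label{eq:arrival}
\end{align}

\proofstep{Amplification} Let $\Phi$ be given by Proposition~\ref{prop:pulse}. As before, \eqref{eq:assumed} holds for some $K$. Choose $T<T_0$ with $\max_{t\leq T}\Phi>K+1$.

For large $m$, we have $F_0=\mu$ in the $m$th amplifier, because $F_0-\mu$ has compact support in $\Om\times\R^3$ and $0\notin\Om$. Also $\cO_m\subset B(0,t_0/10)$. Where $|t-t_0|<t_0/10$ and $||v|-1|<\frac1{20}$, condition (iii) of Definition~\ref{def:adm} follows from \eqref{eq:arrival} and $\Phi(t,0,s)\leq N/4$. On the remaining compact set, $\Phi(t,0,s)\leq-1/m$ for large $m$.

Hence $(F,\Phi)$ is $m$-admissible for all large $m$, and Proposition~\ref{prop:amp} contradicts the choice of $T$. Therefore $T_*\leq T_0\leq9/N$.
\end{proof}

\end{document}
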